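\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\coh}[1]{\|F\|^{\mathrm{coh}}_{#1}}
\DeclareMathOperator{\supp}{supp}

\title{Besov Reconstruction by Successive Residuals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Besov reconstruction theorem of Broux and Lee glues a family of local approximations into one distribution, under a coherence condition that involves a single arbitrary test-function.
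We give a short proof of it.
A test-function is expanded by mollifying it, then mollifying what is left over at a finer scale, and so on.
This produces an approximate reconstruction at each scale.
One estimate shows both that it is close to the given family and that it differs from the next one by a small $L^p$ function.
The proof needs no vanishing moments and no specially built mollifier, and it covers positive, zero and negative exponents together.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and Background}

Products of distributions, such as those occurring in singular stochastic PDEs, are often easy to describe near each point and hard to define globally.
One is then handed a distribution $F_x$ for every $x\in\R^d$, and looks for a single distribution that resembles $F_x$ near $x$.
Hairer's reconstruction theorem \cite{Hai} provides one when the $F_x$ are compatible enough.

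The original proof uses wavelets, as does its extension to Besov spaces by Hairer and Labb\'e \cite{HL}.
Other proofs were given in \cite{GIP,OW,ST,FH,Hos}.
Caravenna and Zambotti \cite{CZ} turned the result into a statement about distributions alone, and found that compatibility need only be tested against the rescalings of one function $\varphi$ with $\int\varphi\neq0$.
Broux and Lee \cite{BL} proved the Besov version of that statement.
Zorin-Kranich \cite{ZK} independently extended it to a class of quasinorms, and his proof is the shortest we know at this level of generality.

The proofs in \cite{CZ,BL,ZK} all begin by manufacturing a better kernel out of $\varphi$.
We show that this step can be omitted, and that the rest of the argument then reduces to one estimate.
Starting at a scale $\eps_n$, subtract from a test-function its mollification by $\varphi$, and repeat the operation on the residual at ever finer scales.
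The resulting expansion defines a distribution $\cR_n$, which is close to $F_x$ at scale $\eps_n$ around $x$.
Since the construction is recursive, $\cR_{n-1}-\cR_n$ is the function
\[
x\longmapsto (F_x-\cR_n)(\varphi_x^{\eps_n}),
\]
and this is exactly the quantity that has just been estimated.
It remains to sum these differences.

\subsection*{Outline}
Section~\ref{sec:not} fixes notation.
Section~\ref{sec:main} states the results and relates the method to earlier work.
Section~\ref{sec:proof} contains the entire proof of the main theorem.
The last two sections are complements: Section~\ref{sec:gen} recovers the variant of the theorem in \cite{BL} with averaged hypotheses, and Section~\ref{sec:besov} gives the regularity of the reconstruction.

\section{Notations}\label{sec:not}

We write $\N=\{0,1,\dots\}$.
Balls $B(x,R)$ are closed, $K$ is a Borel subset of $\R^d$, and $\bar K_R\coloneqq K+B(0,R)$.
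The space of test-functions is $\D$, and $\D(K)$ consists of those supported in $K$.
We put $\varphi_x^\lambda\coloneqq\lambda^{-d}\varphi(\lambda^{-1}(\cdot-x))$ and $\varphi^\lambda\coloneqq\varphi_0^\lambda$.
For $s,r\in\N$ and $f\in\D'$, let
\begin{gather*}
[\eta]_s\coloneqq\max_{|j|=s}\|\partial^j\eta\|_\infty,\qquad
\sB^r\coloneqq\{\psi\in\D(B(0,1)):[\psi]_s\le1\text{ for all }s\le r\},\\
|f|_{x,\lambda}\coloneqq\sup_{\psi\in\sB^r}|f(\psi_x^\lambda)|.
\end{gather*}
The last quantity decreases when $r$ increases.
Constants implied by $\lesssim$ may depend on $d$, on $\varphi$ and on the exponents, but not on $F$, $K$, points or scales.

Three elementary facts will be used:
\begin{align}
f(\varphi^\lambda*\eta)&=\int f(\varphi_y^\lambda)\,\eta(y)\,dy &&\text{for }\eta\in\D,\label{eq:conv}\\
|f|_{x,\lambda}&\le\theta^{-d-r}|f|_{x,\eps}&&\text{for }\theta\eps\le\lambda\le\eps,\label{eq:scale}\\
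\big\||u|_{x,\lambda}\big\|_{L^p(K,dx)}&\lesssim\|u\|_{L^p(\bar K_1)}&&\text{for a function $u$ and }\lambda\le1.\label{eq:fun}
\end{align}
The second follows from $\psi^\lambda=(\psi^{\lambda/\eps})^\eps$.
The third follows from $|u|_{x,\lambda}\le\int_{B(0,1)}|u(x+\lambda z)|\,dz$ and Minkowski's inequality.

For real $s<0$ we take $r=\lceil1-s\rceil$ and set
\[
\|f\|_{\mathcal B^s_{p,q,K}}\coloneqq\Big\|2^{ns}\big\||f|_{x,2^{-n}}\big\|_{L^p(K,dx)}\Big\|_{\ell^q(n\in\N)}.
\]
Finiteness for $K=\R^d$ defines the Besov space $\mathcal B^s_{p,q}$, and finiteness for all compact $K$ defines its local version.
Any other integer $r>-s$ gives the same spaces, see \cite[Appendix~A]{BL}.

\section{Main Results}\label{sec:main}

\subsection{The problem of reconstruction}

\begin{definition}
A \emph{germ} $F=(F_x)_{x\in\R^d}$ assigns to each point a distribution $F_x\in\D'$, in such a way that $F_x(\eta)$ is measurable in $x$ for each $\eta\in\D$.
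Given $p,q\in[1,\infty]$, reals $\alpha\le\gamma$ and $\varphi\in\D$, its \emph{coherence norm} on $K$ is
\[
\coh{K}\coloneqq\left\|\sup_{n\in\N}\frac{\big\|(F_{x+h}-F_x)(\varphi_x^{2^{-n}})\big\|_{L^p(K,dx)}}{2^{-n\alpha}(2^{-n}+|h|)^{\gamma-\alpha}}\right\|_{L^q(B(0,2),\,dh/|h|^d)}.
\]
\end{definition}

The function $F_x(\varphi_y^\lambda)$ is continuous in $y$, hence jointly measurable in $(x,y)$.
Suprema over $\sB^r$ can be taken over a countable dense subset.
Thus all the functions integrated below are measurable.

Fix $\delta>0$.
The error of reconstruction is measured against
\begin{equation}\label{eq:omega}
\omega(\lambda)\coloneqq
\begin{cases}
\lambda^\gamma&\text{if }\gamma\ne0,\\
1+|\log\lambda|&\text{if }\gamma=0,\ q=\infty,\\
1+|\log\lambda|^{1+\delta}&\text{if }\gamma=0,\ q<\infty.
\end{cases}
\end{equation}

\begin{theorem}[Besov reconstruction]\label{thm:main}
Let $p,q\in[1,\infty]$, $\alpha\le\gamma$, and let $\varphi\in\D$ satisfy $\int\varphi\ne0$.
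Let $F$ be a germ with $\coh{K}<\infty$ for every compact $K$.
There is a distribution $\cR(F)\in\D'$, depending linearly on $F$, such that for every $r\in\N$ with $r>-\alpha$ and every $K$, bounded or not,
\begin{equation}\label{eq:bound}
\left\|\frac{\big\||\cR(F)-F_x|_{x,\lambda}\big\|_{L^p(K,dx)}}{\omega(\lambda)}\right\|_{L^q((0,1],\,d\lambda/\lambda)}\lesssim\coh{\bar K_2}.
\end{equation}
If $\gamma>0$, then $\cR(F)$ is the only distribution for which the left-hand side is finite for all compact $K$.
If $\gamma\le0$, there are infinitely many.
\end{theorem}

\begin{remark}
This contains \cite[Theorem~3.2]{BL}.
There it is assumed in addition that $r>-\beta$ and that $F$ is \emph{homogeneous} of some exponent $\beta\in\R$, which means that the sequence
\begin{equation}\label{eq:g}
g_K(n)\coloneqq2^{n\beta}\big\|F_x(\varphi_x^{2^{-n}})\big\|_{L^p(\bar K_2,dx)}
\end{equation}
is bounded.
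As in \cite{ZK}, homogeneity is not needed for existence.
\end{remark}

Homogeneity does govern the regularity of $\cR(F)$.

\begin{theorem}[Properties of the reconstruction map]\label{thm:prop}
In the setting of Theorem~\ref{thm:main}, let $\beta\in\R$ and $q_1\in[1,\infty]$, and suppose that $g_K\in\ell^{q_1}$ for every compact $K$.
The distribution $\cR(F)$ built in Section~\ref{sec:proof} has the following properties, for every $K$.
\begin{enumerate}
\item If $\beta>0$ and $\gamma>0$, then $\cR(F)=0$.
\item If $\beta<0$, then $\|\cR(F)\|_{\mathcal B^\beta_{p,q_1,K}}\lesssim\|g_K\|_{\ell^{q_1}}+\coh{\bar K_2}$.
\item If $\beta\ge0$, then $\|\cR(F)\|_{\mathcal B^{-\kappa}_{p,1,K}}$ obeys the same bound for each $\kappa>0$.
\end{enumerate}
\end{theorem}

Since $\mathcal B^s_{p,\infty}\subset\mathcal B^{s'}_{p,1}$ for $s'<s$, the case $q_1=\infty$ gives the local and global statements of \cite[Theorem~3.7]{BL}.

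\subsection{A comparison with the literature}

\begin{remark}[Caravenna--Zambotti, Broux--Lee]
The method of \cite{CZ,BL} has four stages.
\begin{enumerate}
\item Solve a Vandermonde system to combine dilates of $\varphi$ into a function $\hat\varphi$ with vanishing moments, and transfer the hypotheses to $\hat\varphi$.
\item Form the mollifier $\rho=\hat\varphi^2*\hat\varphi$, whose dyadic increments factorise.
\item Use the moments and Taylor's formula to bound one of the factors.
\item Split $\cR(F)-F_x$ into four terms and estimate each, with different splittings for $\gamma>0$ and $\gamma\le0$.
\end{enumerate}
In Section~\ref{sec:proof}, the first three stages are replaced by Lemma~\ref{lem:res}, which rests on the mean value inequality alone.
The fourth is replaced by Proposition~\ref{prop:one} and an identity.
We keep from \cite{CZ} the idea of expanding a test-function in translates of $\varphi^\lambda$ and testing each translate against the $F_y$ based at its centre.
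The uniqueness argument is also the usual one.
\end{remark}

\begin{remark}[Zorin-Kranich]
The closest work is \cite{ZK}.
It retains the first three stages and condenses the fourth into three pointwise estimates.
It treats $\gamma>0$, and indicates the changes needed for $\gamma<0$.
From it we take the idea of letting one pointwise bound give both convergence and the error estimate, with no appeal to homogeneity.
\end{remark}

\begin{remark}[Semigroup proofs]
There are short proofs based on a kernel with a semigroup property, see \cite{OW,Hos} and \cite[Lecture~2]{Bai}.
They require the hypotheses to hold for that particular kernel, whereas in Theorem~\ref{thm:main} the function $\varphi$ is given and arbitrary.
\end{remark}

\begin{remark}[Multilevel approximation]
Approximating the current residual at a finer scale is a standard device in numerical analysis.
See \cite{FI}, and \cite{HLS} for the case of Gaussian convolutions.
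We are not aware of an earlier use of it for reconstruction.
\end{remark}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Uniqueness of reconstruction}\label{sec:uniq}

Let $\gamma>0$, let $T$ be the difference of two reconstructions, and pick $\chi\in\sB^r$ with $\int\chi\neq0$.
For compact $K$, the norm $\|T(\chi_x^\lambda)\|_{L^p(K,dx)}$ tends to $0$ along some sequence $\lambda\to0$.
By \eqref{eq:conv}, along this sequence $T(\eta)\int\chi=\lim T(\chi^\lambda*\eta)=0$ for all $\eta\in\D(K)$.
Hence $T=0$.

If $\gamma\le0$, then $1/\omega\in L^q((0,1],d\lambda/\lambda)$.
By \eqref{eq:fun}, any test-function can then be added to a reconstruction.

\subsection{Expansion in residuals}

It suffices to treat the least $r\in\N$ with $r>-\alpha$.
Because $\alpha\le\gamma$, replacing $\varphi$ by $\varphi^{2^{-m}}/\int\varphi$ multiplies the coherence norm by at most $2^{-m\alpha}/|\int\varphi|$.
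So we assume that $\varphi\in\D(B(0,1))$ and $\int\varphi=1$.

Put $M\coloneqq1+\sqrt d\,\|\varphi\|_{L^1}$.
Choose a negative integer power $\theta$ of $2$ so small that
\begin{equation}\label{eq:theta}
M\theta<1\qquad\text{and}\qquad M\theta^{r+\alpha}<1,
\end{equation}
and let $\eps_n\coloneqq\theta^n$.
For $\eta\in\D$ and $n\in\N$, define the \emph{residuals} $(\eta_{n,k})_{k>n}$ by
\[
\eta_{n,n+1}\coloneqq\eta,\qquad\eta_{n,k+1}\coloneqq\eta_{n,k}-\varphi^{\eps_k}*\eta_{n,k}.
\]

\begin{lemma}\label{lem:res}
For every $\eta\in\D$ we have, with convergence in $\D$,
\begin{equation}\label{eq:exp}
\eta=\sum_{k>n}\varphi^{\eps_k}*\eta_{n,k}.
\end{equation}
If $\eta=\psi_x^{\eps_n}$ with $\psi\in\sB^r$, then
\begin{equation}\label{eq:size}
\supp\eta_{n,k}\subset B(x,2\eps_n),\qquad\|\eta_{n,k}\|_\infty\le\theta^{-r^2}\eps_n^{-d}(M\theta^r)^{k-n}.
\end{equation}
The second part holds for every $r\in\N$, with the same $\theta$.
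\end{lemma}

\begin{proof}
Since $\sum_{k>n}\eps_k\le\eps_n$, all the residuals are supported within distance $\eps_n$ of $\supp\eta$.
For $\zeta\in\D$ we have $(\zeta-\varphi^\eps*\zeta)(z)=\int\varphi(y)\,(\zeta(z)-\zeta(z-\eps y))\,dy$, and the same identity holds for the derivatives of $\zeta$.
This gives two bounds, the second by the mean value inequality:
\[
[\zeta-\varphi^\eps*\zeta]_s\le M[\zeta]_s,\qquad[\zeta-\varphi^\eps*\zeta]_s\le M\eps\,[\zeta]_{s+1}.
\]

The sum in \eqref{eq:exp}, stopped at index $k$, equals $\eta-\eta_{n,k+1}$.
Using the second bound for the last step of the recursion and the first bound for the others, we get $[\eta_{n,k+1}]_s\le M^{k-n}\eps_k[\eta]_{s+1}$.
This tends to $0$ for every $s$ because $M\theta<1$, which proves \eqref{eq:exp}.

Now let $\eta=\psi_x^{\eps_n}$, so that $[\eta]_s\le\eps_n^{-d-s}$ for $s\le r$.
If $k-n>r$, use the second bound for the last $r$ steps:
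\[
\|\eta_{n,k}\|_\infty\le M^{k-n}\,\eps_{k-1}\cdots\eps_{k-r}\,[\eta]_r\le M^{k-n}\,\theta^{r(k-n-r)}\,\eps_n^{-d}.
\]
If $k-n\le r$, the first bound alone gives $\|\eta_{n,k}\|_\infty\le M^{k-n}\eps_n^{-d}$, and $\theta^{r(k-n-r)}\ge1$.
\end{proof}

\subsection{Reconstruction at one scale}

By \eqref{eq:exp} and \eqref{eq:conv}, for every $x\in\R^d$,
\begin{equation}\label{eq:Fx}
F_x(\eta)=\sum_{k>n}\int F_x(\varphi_y^{\eps_k})\,\eta_{n,k}(y)\,dy.
\end{equation}
We move the base point from $x$ to $y$ and define
\begin{equation}\label{eq:Rn}
\cR_n(\eta)\coloneqq\sum_{k>n}\int F_y(\varphi_y^{\eps_k})\,\eta_{n,k}(y)\,dy.
\end{equation}

Given $K$, let $G(h)$ be the supremum over $n$ that appears in the definition of $\coh{\bar K_2}$, and put $c_n\coloneqq\eps_n^{-d}\int_{B(0,2\eps_n)}G(h)\,dh$.
Then
\begin{equation}\label{eq:c}
\|c\|_{\ell^q}\lesssim\coh{\bar K_2}.
\end{equation}
This is clear for $q=\infty$.
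For $q<\infty$, Jensen's inequality gives
\[
\sum_nc_n^q\lesssim\int_{B(0,2)}G(h)^q\sum_{n:\,2\eps_n\ge|h|}\eps_n^{-d}\,dh\lesssim\int_{B(0,2)}G(h)^q\,\frac{dh}{|h|^d}.
\]

\begin{proposition}\label{prop:one}
Formula \eqref{eq:Rn} defines a distribution on $\R^d$, and
\begin{equation}\label{eq:one}
\big\||\cR_n-F_x|_{x,\eps_n}\big\|_{L^p(A,dx)}\lesssim\eps_n^\gamma c_n
\end{equation}
for $A=K$ and $n\ge0$, and also for $A=\bar K_1$ and $n\ge1$.
\end{proposition}

\begin{proof}
Let $\eta=\psi_x^{\eps_n}$ with $\psi\in\sB^r$.
By \eqref{eq:size} and the substitution $y=x-h$,
\begin{equation}\label{eq:diff}
\sum_{k>n}\int\big|(F_y-F_x)(\varphi_y^{\eps_k})\,\eta_{n,k}(y)\big|\,dy\lesssim E_n(x),
\end{equation}
where
\[
E_n(x)\coloneqq\sum_{k>n}(M\theta^r)^{k-n}\,\eps_n^{-d}\int_{B(0,2\eps_n)}\big|(F_x-F_{x-h})(\varphi_{x-h}^{\eps_k})\big|\,dh.
\]
If $x\in A$ and $|h|\le2\eps_n$, then $x-h\in\bar K_2$.
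The $L^p(A,dx)$ norm of the integrand is therefore at most $\eps_k^\alpha(3\eps_n)^{\gamma-\alpha}G(h)$.
By Minkowski's inequality and \eqref{eq:theta},
\[
\|E_n\|_{L^p(A)}\lesssim\eps_n^\gamma c_n\sum_{k>n}(M\theta^{r+\alpha})^{k-n}\lesssim\eps_n^\gamma c_n.
\]

Taking for $K$ arbitrarily large balls, we see that $E_n(x)<\infty$ for almost every $x$.
For such $x$, \eqref{eq:Fx} and \eqref{eq:diff} show that the integrals and the series in \eqref{eq:Rn} converge for all $\eta\in\D(B(x,\eps_n))$, and that $|\cR_n-F_x|_{x,\eps_n}\lesssim E_n(x)$.
In particular $\cR_n$ is a distribution on the interior of $B(x,\eps_n)$.
These interiors cover $\R^d$, and each term of \eqref{eq:Rn} is linear in $\eta$.
A partition of unity then shows that $\cR_n\in\D'$, and \eqref{eq:one} follows from the bound on $E_n$.
\end{proof}

\subsection{Existence and reconstruction bound}

Let $n\ge1$.
The residuals satisfy $\eta_{n-1,n}=\eta$, and $\eta_{n-1,k}=(\eta-\varphi^{\eps_n}*\eta)_{n,k}$ for $k>n$.
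Hence
\[
\cR_{n-1}(\eta)=\int F_y(\varphi_y^{\eps_n})\,\eta(y)\,dy+\cR_n(\eta-\varphi^{\eps_n}*\eta).
\]
By \eqref{eq:conv}, this says that
\begin{equation}\label{eq:D}
\cR_{n-1}-\cR_n=D_n,\qquad\text{where}\quad D_n(y)\coloneqq(F_y-\cR_n)(\varphi_y^{\eps_n}).
\end{equation}
Now $\varphi$ is a multiple of an element of $\sB^r$, so \eqref{eq:one} applies once more:
\begin{equation}\label{eq:Dbound}
\|D_n\|_{L^p(\bar K_1)}\lesssim\eps_n^\gamma c_n.
\end{equation}

We define
\begin{equation}\label{eq:R}
\cR(F)\coloneqq\cR_0-\sum_{k\ge1}D_k\quad\text{if }\gamma>0,\qquad\cR(F)\coloneqq\cR_0\quad\text{if }\gamma\le0.
\end{equation}
The series converges in $L^p_{\mathrm{loc}}$ by \eqref{eq:c} and \eqref{eq:Dbound}.
The definition is linear in $F$ and does not involve $K$.

By \eqref{eq:D}, the difference $\cR(F)-\cR_n$ equals $-\sum_{k>n}D_k$ in the first case and $\sum_{1\le k\le n}D_k$ in the second.
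Let $\lambda\in(\eps_{n+1},\eps_n]$.
We bound $\cR_n-F_x$ by \eqref{eq:scale} and \eqref{eq:one}, and each $D_k$ by \eqref{eq:fun} and \eqref{eq:Dbound}.
This gives
\begin{equation}\label{eq:Delta}
\Delta(\lambda)\coloneqq\big\||\cR(F)-F_x|_{x,\lambda}\big\|_{L^p(K,dx)}\lesssim
\begin{dcases}
\sum_{k\ge n}\eps_k^\gamma c_k&\text{if }\gamma>0,\\
\sum_{k\le n}\eps_k^\gamma c_k&\text{if }\gamma\le0.
\end{dcases}
\end{equation}

If $\gamma\ne0$, it follows that $\Delta(\lambda)/\omega(\lambda)\lesssim\sum_k\theta^{|\gamma||k-n|}c_k$.
By Young's inequality, the $\ell^q(n)$ norm of the right-hand side is $\lesssim\|c\|_{\ell^q}$.

If $\gamma=0$, H\"older's inequality gives $\Delta(\lambda)\lesssim(n+1)^{1-1/q}\|c\|_{\ell^q}$.
Thus $\Delta(\lambda)/\omega(\lambda)$ is $\lesssim\|c\|_{\ell^\infty}$ when $q=\infty$, and $\lesssim(n+1)^{-1/q-\delta}\|c\|_{\ell^q}$ when $q<\infty$.
Again the $\ell^q(n)$ norm is $\lesssim\|c\|_{\ell^q}$.

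Every interval $(\eps_{n+1},\eps_n]$ has mass $\log(1/\theta)$ for $d\lambda/\lambda$.
Together with \eqref{eq:c}, this proves \eqref{eq:bound} and completes the proof of Theorem~\ref{thm:main}.\qed

\section{A general Besov reconstruction theorem}\label{sec:gen}

Broux and Lee derive their theorem from a more technical one, \cite[Theorem~4.5]{BL}, which they also use to multiply Besov distributions.
We did not need it above, but the same scheme proves it.
Its hypotheses leave no room for the factor $M^{k-n}$ in \eqref{eq:size}.
On the other hand, they include vanishing moments, so the telescoping identity of \cite{CZ} can take the place of Lemma~\ref{lem:res}.

\subsection{Statement of the result}

In this section $\theta=1/2$ and $\eps_n=2^{-n}$.
Fix $K$, exponents $p,q,q_1\in[1,\infty]$, reals $\alpha\le\gamma$ and $\beta$, and $r\in\N$ with $r>-\beta$.
Let $\varphi\in\D(B(0,1/2))$ satisfy $\int\varphi=1$ and $\int y^j\varphi(y)\,dy=0$ for $1\le|j|<r$.
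Following the labels of \cite{BL}, set
\begin{align*}
f(n,h)&\coloneqq\eps_n^{-\alpha}(\eps_n+|h|)^{\alpha-\gamma}\big\|(F_{x+h}-F_x)(\varphi_x^{\eps_n})\big\|_{L^p(\bar K_2,dx)},\\
m^{(1)}(n)&\coloneqq\eps_n^{-d}\int_{B(0,2\eps_n)}f(n,h)\,dh,\\
m^{(3)}(n)&\coloneqq\sum_{k\ge n}2^{-(k-n)(\alpha+r)}\,\eps_n^{-d}\int_{B(0,2\eps_n)}f(k,h)\,dh.
\end{align*}
Note that $m^{(1)}\le m^{(3)}$.

If $\gamma\ne0$, let $\omega(\lambda)=\lambda^\gamma$ and $N_K\coloneqq\|m^{(3)}\|_{\ell^q}$.
If $\gamma=0$, let $\omega$ be any positive measurable function such that $(1/\omega(\eps_n))_n\in\ell^q$ and $\omega\gtrsim\omega(\eps_n)$ on $(\eps_{n+1},\eps_n]$, for instance \eqref{eq:omega}.
In that case put
\[
m^{(4)}(n)\coloneqq\sum_{k<n}m^{(1)}(k),\qquad N_K\coloneqq\left\|\frac{m^{(3)}(n)+m^{(4)}(n)}{\omega(\eps_n)}\right\|_{\ell^q(n)}.
\]

\begin{theorem}[Besov reconstruction, general case]\label{thm:gen}
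Assume that $g_K\in\ell^{q_1}$ and $N_K<\infty$.
There is a distribution $\cR(F)$ on $\bar K_1$ that satisfies \eqref{eq:bound} and items \textup{(2)} and \textup{(3)} of Theorem~\ref{thm:prop}, with $N_K$ in place of $\coh{\bar K_2}$.
If the assumptions hold for all compact $K$, one distribution on $\R^d$ serves for all of them.
It is then unique exactly when $\gamma>0$, and it vanishes when $\beta>0$ and $\gamma>0$.
\end{theorem}

\begin{remark}
For $\gamma\neq0$, further sequences are required to lie in $\ell^q$ in \cite{BL}, and we do not use them.
For $\gamma=0$, the condition $\omega\gtrsim\omega(\eps_n)$ serves only to pass from dyadic to continuous $\lambda$.
Without it the proof gives the bound along $\lambda=2^{-n}$, which is the form established in \cite{BL}.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:gen}}

We now set
\[
\eta_{n,n}\coloneqq\varphi^{\eps_{n+1}}*\eta,\qquad\eta_{n,k}\coloneqq(\varphi^{\eps_{k+1}}-\varphi^{\eps_{k-1}})*\eta\quad\text{for }k>n.
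\]
Then $\sum_{k=n}^{L}\varphi^{\eps_k}*\eta_{n,k}=\varphi^{\eps_L}*\varphi^{\eps_{L+1}}*\eta$, which tends to $\eta$ in $\D$.
Each $\eta_{n,k}$ is supported within distance $\eps_n/2$ of $\supp\eta$.
The kernel $\varphi^{\eps_{k+1}}-\varphi^{\eps_{k-1}}$ annihilates polynomials of degree less than $r$, so Taylor's formula gives $\|\eta_{n,k}\|_\infty\lesssim\eps_k^r[\eta]_r$ for $k>n$.
Thus Lemma~\ref{lem:res} holds, up to a constant, with $k\ge n$ and $M=1$.

Define $\cR_n$ on $\D(\bar K_1)$ by \eqref{eq:Rn}, summing over $k\ge n$.
For $k>n$ the $k$-th term is at most $C\eps_k^{\beta+r}g_K(k)[\eta]_r$, where $C$ depends on $\supp\eta$.
Hence $\cR_n$ is a distribution on $\bar K_1$.
The estimate of $E_n$ in Proposition~\ref{prop:one}, with $M=1$ and $f(k,h)$ in place of $G(h)$, reads
\[
\big\||\cR_n-F_x|_{x,\eps_n}\big\|_{L^p(K,dx)}\lesssim\eps_n^\gamma\,m^{(3)}(n).
\]

In $\cR_{n-1}-\cR_n$ the terms with $k>n$ cancel.
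What remains is the function
\begin{equation}\label{eq:D2}
D_n(x)=\int F_y(\varphi_y^{\eps_{n-1}})\,\varphi_x^{\eps_n}(y)\,dy-\int F_y(\varphi_y^{\eps_n})\,\varphi_x^{\eps_{n-1}}(y)\,dy.
\end{equation}
If $F_y$ is replaced by $F_x$, the two integrals coincide, by \eqref{eq:conv} and the commutativity of convolution.
So we may replace $F_y$ by $F_y-F_x$ in \eqref{eq:D2}.
Both integrals are over $|x-y|\le\eps_n$, and Minkowski's inequality yields
\[
\|D_n\|_{L^p(\bar K_1)}\lesssim\eps_n^\gamma\big(m^{(1)}(n-1)+m^{(1)}(n)\big).
\]

Define $\cR(F)$ by \eqref{eq:R}, a formula in which $K$ does not appear.
For $\gamma\ne0$ we obtain \eqref{eq:Delta} with $c=m^{(3)}$, and conclude as before.
For $\gamma=0$ the same argument gives $\Delta(\lambda)\lesssim m^{(3)}(n)+m^{(4)}(n)$ on $(\eps_{n+1},\eps_n]$, and it remains to divide by $\omega$.
Uniqueness is covered by Section~\ref{sec:uniq}, and the remaining assertions are proved in the next section.\qed

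\section{The reconstruction is Besov}\label{sec:besov}

We prove Theorem~\ref{thm:prop} for the constructions of Sections~\ref{sec:proof} and~\ref{sec:gen} at the same time.
The normalisation of $\varphi$ in Section~\ref{sec:proof} only shifts the sequence $g_K$ and multiplies it by a constant.

\begin{proof}[Proof of Theorem~\ref{thm:prop}]
(1) By \eqref{eq:Delta} and \eqref{eq:g}, $\cR(F)(\varphi_x^{2^{-n}})\to0$ in $L^p(K,dx)$ for every compact $K$.
As in Section~\ref{sec:uniq}, this forces $\cR(F)=0$.

(2) Let $\beta<0$.
The functions $\eta_{n,k}$ attached to $\eta=\psi_x^{\eps_n}$ are supported in $B(x,2\eps_n)$ and are $\lesssim\eps_n^{-d}\tau^{k-n}$, uniformly over $\psi\in\sB^{\lceil1-\beta\rceil}$, for some $\tau$ with $\tau\theta^\beta<1$.
In Section~\ref{sec:proof} we can take $\tau=M\theta^{\lceil1-\beta\rceil}$.
In Section~\ref{sec:gen} we can take $\tau=2^{-r_0}$, where $r_0$ is the least integer exceeding $-\beta$.
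Put
\[
u_n\coloneqq\sum_{k\ge n}(\tau\theta^\beta)^{k-n}\,\eps_k^{-\beta}\big\|F_y(\varphi_y^{\eps_k})\big\|_{L^p(\bar K_2,dy)},
\]
so that $\|u\|_{\ell^{q_1}}\lesssim\|g_K\|_{\ell^{q_1}}$ and $u_n\lesssim u_{n-1}$.

Minkowski's inequality applied to \eqref{eq:Rn} gives $\||\cR_n|_{x,\eps_n}\|_{L^p(K,dx)}\lesssim\eps_n^\beta u_n$.
For the construction of Section~\ref{sec:proof}, this also holds on $\bar K_1$ when $n\ge1$.
From \eqref{eq:D}, respectively \eqref{eq:D2}, we then get $\|D_n\|_{L^p(\bar K_1)}\lesssim\eps_n^\beta u_{n-1}$.
Since $\cR_0=\cR_n+\sum_{1\le k\le n}D_k$, it follows from \eqref{eq:scale} and \eqref{eq:fun} that
\[
\lambda^{-\beta}\big\||\cR_0|_{x,\lambda}\big\|_{L^p(K,dx)}\lesssim\sum_{k\le n}\theta^{|\beta|(n-k)}u_k\qquad\text{for }\lambda\in(\eps_{n+1},\eps_n].
\]
By Young's inequality, $\|\cR_0\|_{\mathcal B^\beta_{p,q_1,K}}\lesssim\|g_K\|_{\ell^{q_1}}$.

Finally, $\cR(F)-\cR_0$ vanishes if $\gamma\le0$.
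If $\gamma>0$, it is a function whose $L^p(\bar K_1)$ norm is $\lesssim\coh{\bar K_2}$, respectively $\lesssim N_K$.
By \eqref{eq:fun} and $\beta<0$, this also bounds its $\mathcal B^\beta_{p,q_1,K}$ norm.

(3) It suffices to take $\kappa<1$.
As $\beta\ge0$, the hypothesis on $g_K$ remains true with $(-\kappa,1)$ in place of $(\beta,q_1)$.
The proof of (2) applies, with $r_0=1$, for which no vanishing moment is required.
\end{proof}

\end{document}
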